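\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tunif}{t_{\mathrm{unif}}}
\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Duality and Mixing for Distance-Regular Graphs]
{Strong Stationary Duality and the Mixing Time of Distance-Regular Graphs}
\author{Claude}
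\date{Autonomous unpublished manuscript}

\begin{abstract}
We use strong stationary duality to bound the mixing time of random walk on an arbitrary distance-regular graph. If the graph has $n$ vertices, diameter $D$, and valency $k\geq 3$, we show that the relaxation time is $O(D)$ and that the mixing time, in total variation and in separation, is $O(D\log D)$. In particular the mixing time is $O(\log n\log\log n)$, which answers a question of Aldous and Fill; we prove the latter bound for the uniform mixing time as well. The hypercube attains each of these orders. Lastly, we show that if the graph is not bipartite, then its smallest eigenvalue exceeds $-k$ by at least a constant times $k/D$, so that the $O(D\log D)$ bound in total variation also holds for the discrete-time walk without laziness.
\end{abstract}
\maketitle

\section{Introduction and Background}

Strong stationary duality, due to Diaconis and Fill \cite{DF} in discrete time and to Fill \cite{F} in continuous time, converts questions about the convergence of a Markov chain into questions about a second, absorbing chain. On a linearly ordered state space the two chains are intertwined by a link which averages a function against a truncation of the stationary distribution. Fill and Lyzinski \cite{FL} carried this construction over to diffusions. Their derivation starts from the fact that the link, composed with the generator, is a multiple of the first derivative, and it leads to an exact representation of the law of the process as a mixture of truncated stationary distributions. We shall apply these two facts to a problem in which the truncated distributions are the uniform distributions on the balls of a graph.

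The problem concerns distance-regular graphs. This class contains all distance-transitive graphs, among them the Hamming, Johnson, and Grassmann graphs, and it is far from being classified \cite{BCN,DKT}. Convergence rates for the main known families were found by Belsley \cite{Bel} and, by means of duality, by Diaconis and Saloff-Coste \cite{DSC}. Aldous and Fill \cite[Section 7.3]{AF} asked how slow random walk on an \emph{arbitrary} distance-regular graph with $n$ vertices can be, once the cycles are excluded. For hitting times the answer is $O(n)$, by Markowsky and Koolen's proof \cite{MK} of a conjecture of Biggs. For the mixing time the question is whether it is always $O(\log n\log\log n)$, the order attained by the hypercube. To our knowledge this has remained open. The best general estimate we know of is that of Pyber and Skresanov \cite{PS}, who improved on work of Kivva \cite{Kiv} by showing that the relaxation time is at most $8D^2$, where $D$ is the diameter. Since $D=O(\log n)$ by a theorem of Pyber \cite{Pyb}, the usual spectral bound then gives a mixing time of $O(\log^3 n)$.

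We answer the question in the affirmative. After collecting notation in Section~\ref{S:back}, we construct the dual chain in Section~\ref{S:SSD} and use it to express the speed at which the walk recedes from its starting point. In Section~\ref{S:decay} we prove that this speed decays exponentially on the time scale $D$. In Section~\ref{S:mix} we deduce that the relaxation time is $O(D)$ and the mixing time is $O(D\log D)$; both orders are optimal. In Section~\ref{S:eig} we bound the eigenvalue multiplicities and the smallest eigenvalue, and thereby extend the bound $O(\log n\log\log n)$ to the uniform mixing time and to the discrete-time walk. No classification results and no automorphisms are used.

Our combinatorial input has classical roots. The four-vertex configurations that accompany a change in the intersection numbers were exploited by Terwilliger \cite{Ter} and Koolen \cite{Koo}, and testing a configuration against a Euclidean representation of the graph is a standard technique \cite[Chapters 3--4]{BCN}. What is added here is that, through the dual chain, a single such configuration controls the walk at all times. Qiao, Jing, and Koolen \cite{QJK} showed that a smallest eigenvalue close to $-k$ forces a large odd girth; Theorem~\ref{T:smallest} gives the optimal order in that statement.

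\section{Background}\label{S:back}

Let $G$ be a connected graph with $n$ vertices, graph distance $d$, and diameter $D\geq 2$. Write $S_i(x)$ and $B_i(x)$ for the sphere and the ball of radius $i$ about $x$. We assume throughout that $G$ is \emph{distance-regular}, meaning that $|S_i(x)\cap S_j(y)|$ depends only on $i$, $j$, and $d(x,y)$. The standard facts recalled below can be found in \cite[Section 4.1]{BCN}.

If $d(x,y)=i$, let $c_i$, $a_i$, and $b_i$ be the numbers of neighbors of $x$ at distance $i-1$, $i$, and $i+1$ from $y$. Their sum is the valency $k$, and
\begin{equation}\label{eq:mono}
k=b_0\geq b_1\geq\cdots\geq b_{D-1}>b_D=0,\qquad 0=c_0<1=c_1\leq c_2\leq\cdots\leq c_D.
\end{equation}
The case $k=2$ is that of the cycles. For $k\geq 3$, Pyber \cite{Pyb} proved that
\begin{equation}\label{eq:pyber}
D\leq 5\log_2 n.
\end{equation}
Put $k_i:=|S_i(x)|$ and $V_i:=|B_i(x)|$, so that $k_ib_i=k_{i+1}c_{i+1}$, and put $\pi_i:=k_i/n$ and $H_i:=V_i/n$. The mean distance $\bar D:=\sum_i i\pi_i$ is at least $D/2$, because $d(o,x)+d(o,y)\geq D$ for every vertex $o$ when $d(x,y)=D$.

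Let $W$ be the walk which jumps at rate one to a uniformly chosen neighbor, and let $p_t(x,y)$ be its transition function. For any fixed vertex $y$, the process $d(W_t,y)$ is a birth-and-death chain on $\{0,\ldots,D\}$ with generator
$$
(Lf)(i)=\frac{b_i}{k}[f(i+1)-f(i)]+\frac{c_i}{k}[f(i-1)-f(i)]
$$
and stationary distribution $\pi$. As for every continuous-time birth-and-death chain, the semigroup $P_t=e^{tL}$ preserves monotonicity of functions. Our primal chain is $X_t:=d(W_t,W_0)$, which starts at $0$. If $d(x,y)=i$, then $p_t(x,y)=\p(X_t=i)/k_i$.

Let $0=\gl_0<\gl_1<\cdots<\gl_D\leq 2$ be the eigenvalues of $-L$, with eigenfunctions $\varphi_j$ normalized by $\varphi_j(0)=1$. The distinct adjacency eigenvalues of $G$ are the numbers $k(1-\gl_j)$. Their multiplicities $m_j$ satisfy
\begin{equation}\label{eq:spec}
\frac1{m_j}=\sum_{i=0}^D\pi_i\varphi_j(i)^2,\qquad n\,p_t(x,y)=\sum_{j=0}^D m_j\,\varphi_j(d(x,y))\,e^{-\gl_jt}.
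\end{equation}
The matrix $(\varphi_j(d(x,y)))_{x,y}$ is a positive multiple of a spectral projection. It is therefore the Gram matrix of a family of unit vectors, and $|\varphi_j|\leq 1$.

The total variation distance and the separation at time $t$ are
$$
\tv(t):=\frac12\sum_y\Big|p_t(x,y)-\frac1n\Big|,\qquad \sep(t):=\max_y\,[1-n\,p_t(x,y)];
$$
neither depends on $x$. The \emph{relaxation time} is $\trel:=1/\gl_1\geq 1/2$. The \emph{mixing time} $\tmix$ is the least $t$ with $\tv(t)\leq 1/4$, and the \emph{uniform mixing time} $\tunif$ is the least $t$ with $\max_{y}|n\,p_t(x,y)-1|\leq 1/4$. We shall use the familiar inequalities
\begin{equation}\label{eq:standard}
e^{-\gl_1t}\leq 2\,\tv(t),\qquad \sep(2t)\leq 4\,\tv(t)
\end{equation}
(see \cite[Chapter 4]{AF}). The first is obtained by testing against $\varphi_1$. For the second, let $\omega:=\sum_z\min\{p_t(x,z),p_t(y,z)\}\geq 1-2\,\tv(t)$; the Cauchy--Schwarz inequality gives $n\,p_{2t}(x,y)\geq\omega^2\geq 2\omega-1$.

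Constants implicit in $O(\cdot)$, as well as those denoted by $C$, are absolute.

\section{Strong stationary duality for distance-regular graphs}\label{S:SSD}

\subsection{The dual chain}
This subsection specializes the theory of \cite{DF,F} to the chain $X$. We include the short proofs, since we need the intermediate identities.

\begin{definition}
The link $\gL$ acts on functions on $\{0,\ldots,D\}$ by
$$
(\gL f)(r):=\frac1{V_r}\sum_{i=0}^r k_if(i).
$$
The strong stationary dual of $X$ is the birth-and-death chain $X^*$, started at $0$ and absorbed at $D$, whose generator is given for $0\leq r<D$ \textup(with $V_{-1}:=0$\textup) by
$$
(L^*h)(r):=\frac{c_{r+1}V_{r+1}}{kV_r}[h(r+1)-h(r)]+\frac{b_rV_{r-1}}{kV_r}[h(r-1)-h(r)].
$$
We write $T^*$ for its absorption time and $t^*:=\e\,T^*$.
\end{definition}

A central role will be played by the numbers
$$
\tau_r:=\frac{kV_r}{k_rb_r}\quad(0\leq r<D),\qquad \tau_D:=\infty.
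$$
Thus $1/\tau_r$ is the conductance of a ball of radius $r$. Also $\tau_r$ is the mean passage time of $X$ from $r$ to $r+1$. From $V_r=k_r+V_{r-1}$ and $k_{r-1}b_{r-1}=k_rc_r$ we get
\begin{equation}\label{eq:taurec}
\tau_0=1,\qquad b_r\tau_r=k+c_r\tau_{r-1}\quad(1\leq r<D).
\end{equation}
The next identity is the discrete form of the computation from which the dual generator is derived in \cite[Section 3.2]{FL}.

\begin{proposition}\label{P:link}
For every $f$ and $0\leq r<D$ we have
\begin{equation}\label{eq:flux}
(\gL Lf)(r)=\frac{f(r+1)-f(r)}{\tau_r}=(L^*\gL f)(r),
\end{equation}
while $(\gL Lf)(D)=0=(L^*\gL f)(D)$. Consequently
\begin{equation}\label{eq:inter}
(P_tf)(0)=\e\,(\gL f)(X^*_t),\qquad t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Since $k_ic_i=k_{i-1}b_{i-1}$, the sum $\sum_{i\leq r}k_i(Lf)(i)$ telescopes to $k_rb_r[f(r+1)-f(r)]/k$, and to $0$ when $r=D$. This gives the first equality. For the second, put $h=\gL f$ and substitute
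\begin{align*}
V_{r+1}[h(r+1)-h(r)]&=k_{r+1}[f(r+1)-h(r)],\\
V_{r-1}[h(r-1)-h(r)]&=k_r[h(r)-f(r)]
\end{align*}
into the definition of $L^*$. Hence $\gL P_t=e^{tL^*}\gL$, and evaluation at $0$ gives \eqref{eq:inter}.
\end{proof}

\begin{lemma}\label{L:dual}
Let $t\geq 0$.
\begin{enumerate}
\item[(a)] For all vertices $x$ and $y$ we have $p_t(x,y)=\e\big[\mathbf 1\{y\in B_{X^*_t}(x)\}/V_{X^*_t}\big]$.
\item[(b)] We have $\sep(t)=\p(T^*>t)$.
\item[(c)] For $0\leq i<D$ we have $\int_0^\infty\p(X^*_s=i)\,ds=\tau_i(1-H_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:inter} to the indicator of the point $d(x,y)$. By (a), $n\,p_t(x,y)$ is smallest when $d(x,y)=D$, and it then equals $\p(X^*_t=D)$; this is (b). For (c), let $f$ be the indicator of $\{i+1,\ldots,D\}$. By \eqref{eq:inter} and \eqref{eq:flux},
$$
\frac{d}{ds}\p(X_s>i)=(P_sLf)(0)=\frac{\p(X^*_s=i)}{\tau_i}.
$$
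Now integrate over $s$.
\end{proof}

The time $T^*$ is distributed as a sum of independent exponential random variables with parameters $\gl_1,\ldots,\gl_D$ (see \cite{F} or \cite[Corollary 4.2]{DSC}). Together with Lemma~\ref{L:dual}, this gives
\begin{equation}\label{eq:tstar}
t^*=\int_0^\infty\sep(t)\,dt=\sum_{i=0}^{D-1}\tau_i(1-H_i)=\sum_{j=1}^D\frac1{\gl_j}\geq\frac D2.
\end{equation}

\subsection{The speed of the walk}
Let $g(i):=(b_i-c_i)/k$ be the drift of $X$, that is, the image under $L$ of the identity function. By \eqref{eq:mono}, $g$ is nonincreasing. By Proposition~\ref{P:link}, $(\gL g)(r)=1/\tau_r$. It follows that
\begin{equation}\label{eq:taumono}
\tau_0\leq\tau_1\leq\cdots\leq\tau_D,\qquad g(r)\leq 1/\tau_r.
\end{equation}
We define the \emph{speed} of the walk to be $v(t):=\frac{d}{dt}\e X_t=(P_tg)(0)$. Using \eqref{eq:inter}, we find
\begin{equation}\label{eq:speed}
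v(t)=\e\,\frac1{\tau_{X^*_t}}>0,\qquad v(0)=1,\qquad \int_0^\infty v(t)\,dt=\bar D.
\end{equation}
Next, set
$$
\rho_t(r):=\frac{(\gL P_tg)(r)}{v(t)}.
$$
Since $P_tg$ is nonincreasing and has mean zero under $\pi$, we have
\begin{equation}\label{eq:rhomono}
1=\rho_t(0)\geq\rho_t(1)\geq\cdots\geq\rho_t(D)=0.
\end{equation}
Applying \eqref{eq:inter} at time $s$ to the function $P_tg$, we obtain the identity on which our argument rests:
\begin{equation}\label{eq:factor}
v(t+s)=v(t)\,\e\,\rho_t(X^*_s).
\end{equation}
In particular $v$ is nonincreasing. Moreover, to prove that $v$ decays exponentially it is enough to find \emph{one} radius $r$, reached quickly by $X^*$, at which $\rho_t(r)$ is bounded away from $1$ uniformly in $t$.

\section{Exponential decay of the speed}\label{S:decay}

For the rest of the paper we assume that $k\geq 3$, and we put
$$
K:=10^4,\qquad r_*:=\min\{r:\tau_r>K\}\in\{1,\ldots,D\}.
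$$
We have not tried to optimize constants. The goal of this section is the following theorem.

\begin{theorem}\label{T:speed}
For all $t\geq0$ we have $v(t+2Kr_*)\leq\frac{19}{20}\,v(t)$. Consequently
\begin{equation}\label{eq:decay}
v(t)\leq 2e^{-t/(40KD)}\qquad\text{and}\qquad r_*\geq\frac{D}{80K}.
\end{equation}
\end{theorem}

The proof requires three lemmas and some terminology. Call $r\in\{0,\ldots,D-1\}$ a \emph{break} if $(b_r,c_r)\neq(b_{r+1},c_{r+1})$. Both $0$ and $D-1$ are breaks. If $r$ is not a break, put
$$
\theta_r:=\frac{\min\{b_r,c_r\}}k\in(0,\tfrac12].
$$
We shall see that $\rho_t(r)\leq 2/\tau_r$ at every break. The remaining work is to deal with long runs of indices that are not breaks, and it is there that the cycles must be excluded.

\subsection{Two geometric lemmas}
Fix a geodesic $y,x_0,x_1,\ldots,x_{D-1}$ in $G$, so that $d(x_r,x_0)=r$ and $d(x_r,y)=r+1$. For each vertex $o$, define
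$$
\sigma(o):=d(o,y)-d(o,x_0)\in\{-1,0,1\}.
$$

\begin{lemma}\label{L:break}
If $r$ is a break, then $x_r$ has a neighbor $z$ with $\sigma(z)\leq 0$.
\end{lemma}

\begin{proof}
Summing over the neighbors $z$ of $x_r$, we have
\begin{align*}
\sum_z[1-\sigma(z)]&=k-[k(r+1)+b_{r+1}-c_{r+1}]+[kr+b_r-c_r]\\
&=(b_r-b_{r+1})+(c_{r+1}-c_r),
\end{align*}
which is positive by \eqref{eq:mono}.
\end{proof}

\begin{lemma}\label{L:overlap}
Let $t\geq 0$, and write $\|\cdot\|_1$ for the $\ell^1$-norm on the vertex set.
\begin{enumerate}
\item[(a)] If $d(z,z')=1$, then $\|p_t(z,\cdot)-p_t(z',\cdot)\|_1\leq 2v(t)$.
\item[(b)] If $d(z,z')=2$ and $r$ is not a break, then $\|p_t(z,\cdot)-p_t(z',\cdot)\|_1\leq\frac{5}{3\theta_r}\,v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0\leq i<D$ and let $w:=k_ib_i/k=k_{i+1}c_{i+1}/k=V_i/\tau_i$. In view of Lemma~\ref{L:dual}(a) and \eqref{eq:speed}, it suffices to bound $|B_i(z)\triangle B_i(z')|$ by $2w$ in case (a) and by $5w/(3\theta_r)$ in case (b).

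(a) Let $x$ and $x'$ be adjacent. Then $B_i(x)\setminus B_i(x')=S_i(x)\cap S_{i+1}(x')$. The size of this set is the same for all $k$ neighbors $x'$ of $x$, and these sizes sum to $k_ib_i$. By symmetry, therefore, $B_i(x)\triangle B_i(x')$ consists of $w$ vertices of $S_i(x)$ and $w$ vertices of $S_{i+1}(x)$.

(b) Write $\theta=\theta_r$, and let $(c,a,b)$ be the common value of the intersection numbers at $r$ and at $r+1$. The number $N:=|B_i(z)\triangle B_i(z')|$ is the same for all pairs at distance two. If $\theta\leq 2/5$, then (a) gives $N\leq 4w\leq 5w/(3\theta)$. So assume $\theta>2/5$. As $k\geq3$, we then have $\min\{b,c\}\geq2$.

We claim that some vertex $x$ has three pairwise nonadjacent neighbors $z_1,z_2,z_3$. Choose $x$ and $o$ with $d(x,o)=r+1$. If the $c$ neighbors of $x$ in $S_r(o)$ formed a clique, we would have $a\geq c-1$, and hence
$$
k=a+b+c\geq 3\min\{b,c\}-1\geq\tfrac52\min\{b,c\},
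$$
contrary to $\theta>2/5$. So two of them, $z_1$ and $z_2$, are nonadjacent. For $z_3$ we take any neighbor of $x$ in $S_{r+2}(o)$.

Let $E_l:=B_i(z_l)\triangle B_i(x)$ for $l=1,2,3$. For $l\neq l'$ we have $|E_l|=2w$ and $|E_l\triangle E_{l'}|=N$, so that $|E_l\cap E_{l'}|=2w-N/2$. By \eqref{eq:mono}, either $b_i\geq b$ (if $i\leq r$) or $c_{i+1}\geq c$ (if $i\geq r$). Hence one of the spheres $S_i(x)$ and $S_{i+1}(x)$ has at most $w/\theta$ vertices. Each $E_l$ meets that sphere in exactly $w$ vertices, so inclusion--exclusion gives
$$
w/\theta\geq 3w-3(2w-N/2).
$$
Thus $N\leq\big(2+\frac2{3\theta}\big)w\leq\frac5{3\theta}w$, the last step because $\theta\leq1/2$.
\end{proof}

\subsection{A lemma on sequences}
We state the next lemma abstractly because it will be used again in Section~\ref{S:smallest}.

\begin{lemma}\label{L:seq}
Suppose that $r_*<D$. Let $\rho(0)\geq\cdots\geq\rho(r_*)$ be real numbers, and put $u(r):=\tau_r\rho(r)$. Assume that the following hold whenever all the indices involved lie in $\{0,\ldots,r_*\}$:
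\begin{enumerate}
\item[(i)] $u(r)\leq2$ if $r$ is a break;
\item[(ii)] $u(r+1)-u(r)\leq2$;
\item[(iii)] $u(r+1)-u(r-1)\leq 5/(3\theta_r)$ if $r$ is not a break.
\end{enumerate}
Then $\rho(r_*)\leq 9/10$.
\end{lemma}

\begin{proof}
Let $q$ be the largest break not exceeding $r_*$. If $r_*\leq q+24$, then (i) and (ii) give $u(r_*)\leq50$, and so $\rho(r_*)\leq 50/K$. Otherwise put $r:=q+24<r_*$; it suffices to prove $\rho(r)\leq 9/10$. Again $u(r)\leq50$, so we may assume that $\tau_r<100$.

The pairs $(b_l,c_l)$ with $q<l\leq r_*$ have a common value $(b,c)$. Put $\theta:=\min\{b,c\}/k$ and $\gamma:=(b-c)/k$. By \eqref{eq:taumono} we have $\gamma=g(r_*)<1/K$, and by \eqref{eq:taurec} we have $k/b\leq\tau_r<100$. Hence $c=b-\gamma k\geq0.99\,b$, and therefore $k/b\geq0.99/\theta$. For $q\leq l<r$, equation \eqref{eq:taurec} now yields
$$
\tau_{l+1}-\tau_l=\frac kb\,(1-\gamma\tau_l)\geq\frac{(0.99)^2}{\theta}.
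$$
Thus $\tau_r\geq24(0.99)^2/\theta>23.5/\theta$. On the other hand, (i) at $q$ and (iii) at $q+1,q+3,\ldots,q+23$ give
$$
u(r)\leq2+12\cdot\frac5{3\theta}\leq\frac{21}\theta.
$$
So $\rho(r)\leq21/23.5<9/10$.
\end{proof}

\subsection{Contraction at the radius $r_*$}

\begin{proposition}\label{P:key}
Let $t\geq0$. Then $\rho_t(r)\leq2/\tau_r$ for every break $r$, and $\rho_t(r_*)\leq9/10$.
\end{proposition}

\begin{proof}
Let $F$ be the image of the identity function under $P_t$. Then $F$ is nondecreasing, $LF=P_tg$, and $\sum_op_t(x,o)\,d(o,x')=F(d(x,x'))$ for all vertices $x$ and $x'$. Define
$$
\Psi(x):=\sum_op_t(x,o)\,\sigma(o)=F(d(x,y))-F(d(x,x_0)).
$$
Put $u(r):=\tau_r\rho_t(r)$ for $0\leq r<D$. By \eqref{eq:flux},
$$
\Psi(x_r)=F(r+1)-F(r)=\tau_r(\gL P_tg)(r)=v(t)\,u(r).
$$
Since $|\sigma|\leq1$, we have $|\Psi(z)-\Psi(z')|\leq\|p_t(z,\cdot)-p_t(z',\cdot)\|_1$. Lemma~\ref{L:overlap}, applied to the pairs $(x_r,x_{r+1})$ and $(x_{r-1},x_{r+1})$, therefore gives conditions (ii) and (iii) of Lemma~\ref{L:seq}.

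If $r$ is a break, take $z$ as in Lemma~\ref{L:break}. Then $\Psi(z)\leq0$, because $F$ is nondecreasing. By Lemma~\ref{L:overlap}(a),
$$
v(t)\,u(r)\leq\Psi(x_r)-\Psi(z)\leq2v(t).
$$
This proves the first assertion, and with it condition (i). The second assertion follows from \eqref{eq:rhomono} and Lemma~\ref{L:seq} if $r_*<D$, and from \eqref{eq:rhomono} alone if $r_*=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:speed}]
By Lemma~\ref{L:dual}(c) we have
$$
\int_0^\infty\p(X^*_s<r_*)\,ds\leq\sum_{i<r_*}\tau_i\leq Kr_*.
$$
So there is an $s\leq2Kr_*$ with $\p(X^*_s<r_*)\leq1/2$. By \eqref{eq:rhomono}, \eqref{eq:factor}, and Proposition~\ref{P:key},
$$
v(t+2Kr_*)\leq v(t+s)\leq v(t)\Big[\frac9{10}+\frac1{10}\,\p(X^*_s<r_*)\Big]\leq\frac{19}{20}\,v(t).
$$
Iterating, we get $v(t)\leq(19/20)^{\lfloor t/(2Kr_*)\rfloor}$. Since $\log(20/19)\geq1/20$ and $r_*\leq D$, the first bound in \eqref{eq:decay} follows. Integrating instead, we get $D/2\leq\bar D\leq40Kr_*$ from \eqref{eq:speed}, and this is the second bound.
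\end{proof}

\begin{remark}
The second bound in \eqref{eq:decay} is a purely combinatorial statement. It says that every ball of radius $i<D/(80K)$ has conductance at least $1/K$. By \eqref{eq:taurec}, it implies $b_i\geq k/K$ for all such $i$. For general sets of at most $n/2$ vertices the conductance is at least $1/(2D)$ \cite{PS}, and there the order $1/D$ cannot be improved.
\end{remark}

\section{Separation and mixing times}\label{S:mix}

We now pass from the speed to the distance from stationarity. Recall that $K=10^4$.

\begin{theorem}\label{T:main}
Let $G$ be a distance-regular graph with diameter $D$ and valency at least three. Then
\begin{equation}\label{eq:trel}
\trel\leq40KD,
\end{equation}
and for all $t\geq0$ we have
\begin{equation}\label{eq:tvsep}
\tv(t)\leq2\,\trel\,e^{-t/(40KD)},\qquad\sep(t)\leq8\,\trel\,e^{-t/(80KD)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:times}
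D/4\leq\tmix\leq40KD\log(8\,\trel),\qquad t^*\leq160KD\log(8\,\trel).
\end{equation}
\end{theorem}

\begin{proof}
The indicator of $\{0,\ldots,r\}$ has variance $H_r(1-H_r)$ under $\pi$, and its Dirichlet form is $\pi_rb_r/k=H_r/\tau_r$. The Poincar\'e inequality thus gives $1-H_r\leq\trel/\tau_r$. The uniform distribution on a ball of radius $r$ is at total variation distance $1-H_r$ from the uniform distribution on $G$. By Lemma~\ref{L:dual}(a) and \eqref{eq:speed}, therefore,
\begin{equation}\label{eq:tvspeed}
\tv(t)\leq\e\,[1-H_{X^*_t}]\leq\trel\,v(t).
\end{equation}
Now \eqref{eq:decay} gives the first bound in \eqref{eq:tvsep}, and \eqref{eq:standard} gives the second. Comparing the first bound with $e^{-\gl_1t}\leq2\,\tv(t)$ as $t\to\infty$, we obtain \eqref{eq:trel}.

The upper bound on $\tmix$ is immediate from \eqref{eq:tvsep}. By \eqref{eq:tstar},
$$
t^*\leq\int_0^\infty\min\big\{1,\,8\,\trel\,e^{-t/(80KD)}\big\}\,dt=80KD\,[\log(8\,\trel)+1],
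$$
and $\log(8\,\trel)\geq\log4>1$. Finally, if $\tv(t)\leq1/4$, then $t\geq\e X_t\geq\bar D-D/4\geq D/4$.
\end{proof}

Combining Theorem~\ref{T:main} with \eqref{eq:pyber}, we obtain the answer to the question of Aldous and Fill.

\begin{corollary}\label{C:AF}
For distance-regular graphs other than cycles, $\trel=O(D)=O(\log n)$, and both $\tmix$ and $t^*$ are $O(D\log D)=O(\log n\log\log n)$.
\end{corollary}

\begin{remark}
The constant in \eqref{eq:trel} is large only because of Lemma~\ref{L:seq}. Suppose that every index is a break. By Terwilliger's inequality (\cite{Ter}, or \cite[Theorem 5.2.1]{BCN}), this is so whenever $G$ has an induced $4$-cycle, since $c_i-b_i$ is then strictly increasing. In that case \eqref{eq:speed}, \eqref{eq:factor}, and Proposition~\ref{P:key} give
$$
v(t+s)\leq2v(t)v(s).
$$
By \eqref{eq:tvspeed} and \eqref{eq:standard}, it follows that $[2v(t)]^N\geq2v(Nt)\geq\gl_1e^{-N\gl_1t}$ for every positive integer $N$. Hence $2v(t)\geq e^{-\gl_1t}$, and integration yields $\trel\leq2\bar D$.
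\end{remark}

\begin{example}
The Hamming graph on $\{1,\ldots,q\}^D$ has $b_i=(D-i)(q-1)$, $c_i=i$, and $\bar D=D(q-1)/q$. Here $g(i)=1-i/\bar D$ is an eigenfunction of $L$, so that $v(t)=e^{-t/\bar D}$. The eigenvalues are $\gl_j=j/\bar D$. Thus $\trel=\bar D$ and $t^*=\bar D\sum_{j=1}^Dj^{-1}$. Since $t^*=O(\tmix)$ by \eqref{eq:standard} and submultiplicativity, $\tmix$ is also of order $D\log D$. For $q=2$ we have $n=2^D$, so every order in Corollary~\ref{C:AF} is attained.
\end{example}

\begin{example}
For any family with bounded relaxation time, such as the Grassmann graphs (see \cite{Bel,DSC}), the two bounds on $\tmix$ in \eqref{eq:times} match, and the mixing time is of exact order $D$. For the cycles, by contrast, $\trel$ is of order $D^2$. There $\theta_r=1/2$ but no vertex has three neighbors, and the proof of Lemma~\ref{L:overlap}(b) breaks down.
\end{example}

\section{Mixing times and eigenvalues}\label{S:eig}

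\subsection{Multiplicities and the uniform mixing time}
The uniform mixing time cannot be bounded in terms of $D$ alone, since $p_t(x,x)\geq e^{-t}$ forces $\tunif\geq\log(4n/5)$. It nevertheless obeys the same bound in terms of $n$ as $\tmix$ does.

\begin{theorem}\label{T:unif}
For distance-regular graphs other than cycles,
$$
\tunif=O\big(\log n\cdot\log(8\,\trel)\big)=O(\log n\log\log n).
$$
\end{theorem}

We deduce this from a bound on multiplicities, which we obtain by following a primal eigenfunction $\varphi$ together with the dual eigenfunction $\gL\varphi$.

\begin{proposition}\label{P:mult}
There is an absolute constant $C$ such that
$$
m_j\leq2\exp\Big(C\gl_j\,t^*\,\frac{\log n}D\Big),\qquad1\leq j\leq D.
$$
\end{proposition}

\begin{proof}
Write $\gl=\gl_j$, $\varphi=\varphi_j$, and $h=\gL\varphi$. For $0\leq l<D$, put
$$
\beta_l:=\log\frac{V_{l+1}}{V_l}=\log\Big(1+\frac k{c_{l+1}\tau_l}\Big),\qquad\alpha_l:=1-e^{-\beta_l}=\frac{k_{l+1}}{V_{l+1}}.
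$$
The numbers $\beta_l$ sum to $\log n$, and they are nonincreasing by \eqref{eq:mono} and \eqref{eq:taumono}. From \eqref{eq:flux} and the definition of $\gL$ we have
\begin{equation}\label{eq:system}
\varphi(l+1)=\varphi(l)-\gl\tau_lh(l),\qquad h(l+1)=(1-\alpha_l)h(l)+\alpha_l\varphi(l+1).
\end{equation}
Let $M$ be the least index with $H_M\geq1/2$. By \eqref{eq:tstar},
\begin{equation}\label{eq:median}
\sum_{l<M}\tau_l\leq2t^*.
\end{equation}
Let $i$ be the least index less than $M$ with $\gl\tau_i>\alpha_i/4$, and let $i:=M$ if there is none.

We claim that $0<h(l)\leq2\varphi(l)$ for all $l\leq i$. This is true for $l=0$. If it is true for some $l<i$, then \eqref{eq:system} gives $\varphi(l+1)\geq(2-\alpha_l)h(l)/4>0$, and so $h(l+1)>0$. Also
$$
(2-\alpha_l)\varphi(l+1)\geq\tfrac14(2-\alpha_l)^2h(l)\geq(1-\alpha_l)h(l),
$$
which by \eqref{eq:system} says that $h(l+1)\leq2\varphi(l+1)$. The claim follows.

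For $l<i$ we have $2\gl\tau_l\leq1/2$, and hence
$$
\varphi(l+1)\geq(1-2\gl\tau_l)\varphi(l)\geq e^{-4\gl\tau_l}\varphi(l).
$$
By \eqref{eq:median}, $\varphi\geq e^{-8\gl t^*}$ on $\{0,\ldots,i\}$. So \eqref{eq:spec} gives
$$
m_j\leq e^{16\gl t^*}/H_i.
$$

It remains to bound $1/H_i$, and we distinguish three cases. If $i=M$, then $1/H_i\leq2$. If $i<M$ and $i<r_*$, then $\tau_i\leq K$ and $\alpha_i\geq1/(K+1)$. Thus $4K(K+1)\gl>1$, and
$$
1/H_i\leq n\leq\exp\big(4K(K+1)\gl\log n\big).
$$
If $r_*\leq i<M$, then $(M-i)\tau_i\leq2t^*$ by \eqref{eq:median}, and so
$$
\log\frac{H_M}{H_i}\leq(M-i)\beta_i\leq\frac{2t^*\beta_i}{\tau_i}\leq8\gl t^*\frac{\beta_i}{\alpha_i}\leq8\gl t^*(1+\beta_i).
$$
In this case $\beta_i\leq(\log n)/r_*\leq80K(\log n)/D$ by \eqref{eq:decay}. Since $D=O(\log n)$ by \eqref{eq:pyber} and $t^*\geq D/2$ by \eqref{eq:tstar}, each of the three cases gives the stated bound.
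\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unif}]
Let $t:=Ct^*(\log n)/D+8t^*$, with $C$ as in Proposition~\ref{P:mult}. By \eqref{eq:spec}, the inequality $e^{-x}\leq1/x$, and \eqref{eq:tstar}, we have
$$
|n\,p_t(x,y)-1|\leq\sum_{j=1}^Dm_je^{-\gl_jt}\leq2\sum_{j=1}^De^{-8\gl_jt^*}\leq\frac1{4t^*}\sum_{j=1}^D\frac1{\gl_j}=\frac14.
$$
Thus $\tunif\leq t$, and the result follows from Theorem~\ref{T:main} and \eqref{eq:pyber}.
\end{proof}

\subsection{The smallest eigenvalue and discrete time}\label{S:smallest}
The discrete-time simple random walk does not converge when $G$ is bipartite, and it could conceivably converge slowly when $G$ is nearly so. A second application of Lemma~\ref{L:seq} rules this out. If $G$ is not bipartite, let $J:=\min\{i:a_i>0\}\leq D$, so that $2J+1$ is the length of a shortest odd cycle.

\begin{theorem}\label{T:smallest}
Let $G$ be a non-bipartite distance-regular graph of valency $k\geq3$. Then its smallest adjacency eigenvalue is at least $-k+k/(10KJ)$.
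\end{theorem}

\begin{proof}
Put $\eps:=2-\gl_D>0$; we must show that $\eps\geq1/(10KJ)$. Let $\varphi=\varphi_D$ and $\chi(i):=(-1)^i\varphi(i)$. Then
$$
c_i\chi(i-1)-a_i\chi(i)+b_i\chi(i+1)=k(1-\eps)\chi(i),
$$
and $k(1-\eps)$ is the largest eigenvalue of the tridiagonal matrix on the left. By the Perron--Frobenius theorem, $\chi>0$. For $i<J$ the equation reads $(L\chi)(i)=-\eps\chi(i)$. So, with $\rho:=\gL\chi$ and $u(r):=\tau_r\rho(r)$, identity \eqref{eq:flux} gives
$$
\chi(r)-\chi(r+1)=\eps\,u(r),\qquad0\leq r<J.
$$
In particular $\chi$ and $\rho$ are decreasing on $\{0,\ldots,J\}$, and
\begin{equation}\label{eq:chi}
1-\chi(i)\leq\eps\sum_{l<i}\tau_l,\qquad0\leq i\leq J.
\end{equation}
Choose unit vectors $\Phi(x)$ with $\langle\Phi(x),\Phi(x')\rangle=\varphi(d(x,x'))$. Since $\varphi(1)=\eps-1$, we have $\|\Phi(x)+\Phi(x')\|=\sqrt{2\eps}$ whenever $x$ and $x'$ are adjacent.

Suppose first that $r_*\geq J-1$. Take a vertex $o$, adjacent vertices $x,x'\in S_J(o)$, and neighbors $z,z'\in S_{J-1}(o)$ of $x,x'$ respectively. Put $\eta:=(-1)^{J-1}$, and consider the six vectors
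$$
\eta\Phi(o),\quad\Phi(z),\quad-\Phi(x),\quad\Phi(x'),\quad-\Phi(z'),\quad-\eta\Phi(o).
$$
The first and the last are at distance $2$. Of the five consecutive differences, the middle three have norm $\sqrt{2\eps}$. The other two have norm $\sqrt{2-2\chi(J-1)}$, which is at most $\sqrt{2\eps KJ}$ by \eqref{eq:chi}. Hence $2\leq\sqrt{2\eps}\,(2\sqrt{KJ}+3)\leq3\sqrt{2\eps KJ}$, and $\eps\geq2/(9KJ)$.

Now suppose that $r_*\leq J-2$; in particular $a_1=0$. We verify the hypotheses of Lemma~\ref{L:seq}. With the geodesic of Section~\ref{S:decay}, put $\xi:=\Phi(y)+\Phi(x_0)$. Then $\|\xi\|=\sqrt{2\eps}$ and
$$
(-1)^r\langle\Phi(x_r),\xi\rangle=\chi(r)-\chi(r+1)=\eps\,u(r),\qquad0\leq r\leq r_*.
$$
For (i), let $r\leq r_*$ be a break and take $z$ as in Lemma~\ref{L:break}. Since $a_r=a_{r+1}=0$, the inequality $\sigma(z)\leq0$ forces $d(z,y)=r$ and $d(z,x_0)=r+1$. Therefore
$$
2\eps\,u(r)=(-1)^r\langle\Phi(x_r)+\Phi(z),\xi\rangle\leq2\eps.
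$$
For (ii), we have $\eps\,|u(r+1)-u(r)|\leq\|\Phi(x_{r+1})+\Phi(x_r)\|\,\|\xi\|=2\eps$. For (iii), note that $\tau_0+\tau_1=2k/(k-1)$ by \eqref{eq:taurec}. Hence \eqref{eq:chi} gives
$$
\eps\,|u(r+1)-u(r-1)|\leq\sqrt{2-2\chi(2)}\;\|\xi\|\leq2\eps\sqrt{\frac{2k}{k-1}}.
$$
If $k\geq4$, then $2\sqrt{2k/(k-1)}<10/3\leq5/(3\theta_r)$. If $k=3$, then $\theta_r=1/3$ and $2\sqrt3<5=5/(3\theta_r)$. So Lemma~\ref{L:seq} applies, and
$$
\tfrac1{10}\leq1-\rho(r_*)\leq1-\chi(r_*)\leq\eps Kr_*\leq\eps KJ.\qedhere
$$
\end{proof}

\begin{corollary}
On a non-bipartite distance-regular graph other than a cycle, the discrete-time simple random walk is within $1/4$ of the uniform distribution in total variation after $O(D\log D)=O(\log n\log\log n)$ steps.
\end{corollary}

\begin{proof}
The law of the walk is uniform on each sphere about its starting point. It is therefore enough to treat the chain with transition matrix $I+L$ started at $0$. With $M$ as in \eqref{eq:median}, there is an $i\leq M$ with $\pi_i\geq1/(2D+2)$. The hitting time of $i$ has the same mean as in continuous time, namely $\sum_{l<i}\tau_l\leq2t^*$. By \eqref{eq:trel} and Theorem~\ref{T:smallest}, we have $|1-\gl_j|\leq1-1/(40KD)$ for all $j\geq1$. Applying Markov's inequality to the hitting time, and then the $L^2$-bound to the chain started at $i$, we find that the total variation distance after $t+s$ steps is at most
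$$
\frac{2t^*}t+\frac12\sqrt{2D+2}\;e^{-s/(40KD)}.
$$
By Corollary~\ref{C:AF}, each term can be made at most $1/8$ with $t$ and $s$ of order $D\log D$.
\end{proof}

\begin{example}
The folded $(2D+1)$-cube is obtained by identifying antipodal vertices of the hypercube of dimension $2D+1$. It has diameter $D$, valency $k=2D+1$, and $J=D$, and its smallest eigenvalue is $-k+2=-k+2k/(2J+1)$ (see \cite[Section 9.2]{BCN}). Theorem~\ref{T:smallest} is therefore optimal up to the value of the constant.
\end{example}

\begin{thebibliography}{10}

\bibitem{AF}
D.~Aldous and J.~A. Fill.
\newblock {\em Reversible Markov Chains and Random Walks on Graphs}.
\newblock Unfinished monograph, 2002 (recompiled 2014).

\bibitem{Bel}
E.~D. Belsley.
\newblock Rates of convergence of random walk on distance regular graphs.
\newblock {\em Probab. Theory Related Fields}, 112:493--533, 1998.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
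\newblock {\em Distance-Regular Graphs}.
\newblock Springer-Verlag, Berlin, 1989.

\bibitem{DKT}
E.~R. van Dam, J.~H. Koolen, and H.~Tanaka.
\newblock Distance-regular graphs.
\newblock {\em Electron. J. Combin.}, Dynamic Survey DS22, 2016.

\bibitem{DF}
P.~Diaconis and J.~A. Fill.
\newblock Strong stationary times via a new form of duality.
\newblock {\em Ann. Probab.}, 18(4):1483--1522, 1990.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
\newblock Separation cut-offs for birth and death chains.
\newblock {\em Ann. Appl. Probab.}, 16(4):2098--2122, 2006.

\bibitem{F}
J.~A. Fill.
\newblock Strong stationary duality for continuous-time {M}arkov chains. {P}art {I}: {T}heory.
\newblock {\em J. Theoret. Probab.}, 5:45--70, 1992.

\bibitem{FL}
J.~A. Fill and V.~Lyzinski.
\newblock Strong stationary duality for diffusion processes.
\newblock {\em J. Theoret. Probab.}, 29:1298--1338, 2016.

\bibitem{Kiv}
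B.~Kivva.
\newblock On the spectral gap and the automorphism group of distance-regular graphs.
\newblock {\em J. Combin. Theory Ser. B}, 149:161--197, 2021.

\bibitem{Koo}
J.~H. Koolen.
\newblock On subgraphs in distance-regular graphs.
\newblock {\em J. Algebraic Combin.}, 1:353--362, 1992.

\bibitem{MK}
G.~Markowsky and J.~Koolen.
\newblock A conjecture of {B}iggs concerning the resistance of a distance-regular graph.
\newblock {\em Electron. J. Combin.}, 17:R78, 2010.

\bibitem{Pyb}
L.~Pyber.
\newblock A bound for the diameter of distance-regular graphs.
\newblock {\em Combinatorica}, 19:549--553, 1999.

\bibitem{PS}
L.~Pyber and S.~V. Skresanov.
\newblock On the automorphism group of a distance-regular graph.
\newblock {\em arXiv preprint arXiv:2312.00383}, 2023.

\bibitem{QJK}
Z.~Qiao, Y.~Jing, and J.~Koolen.
\newblock Non-bipartite distance-regular graphs with a small smallest eigenvalue.
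\newblock {\em Electron. J. Combin.}, 26(2), 2019.

\bibitem{Ter}
P.~Terwilliger.
\newblock Distance-regular graphs with girth 3 or 4: {I}.
\newblock {\em J. Combin. Theory Ser. B}, 39:265--281, 1985.

\end{thebibliography}
\end{document}
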